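\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ftwo}{\F_2}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\card}[1]{\left|{#1}\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An asymptotic solution of the packing problem for caps of large degree in three-dimensional spaces of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The largest size of a set of points in $\PG(3,q)$ with at most $t$ points on every line is determined asymptotically in $t$, uniformly for all even $q$. The counting bound for this problem is about $t q^2$, while for fixed $t$ the standard construction reaches only half of that. We show that such sets with at least $(t-7\sqrt{t\log_2 t})q^2$ points exist whenever $q$ is even and $2\leq t\leq q+1$. This gives an asymptotic three-dimensional counterpart of Denniston's maximal arcs, which have no exact counterpart. When $t$ is small compared with $q$, the sets are unions of elliptic quadrics that share a symplectic polarity. An identity for the discriminants of their line sections prevents any line from being secant to much more than half of them. The same identity gives explicit sets with error term $O(\sqrt{t})$ when the field has a subfield of suitable size, and it improves the coefficient $\lfloor t/2\rfloor$ of the standard construction for every $t\geq 10$.
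\end{abstract}

\section{Introduction}

Point sets that meet every line of a finite projective space in few points arise in the design of experiments, in coding theory, and in the theory of pseudorandomness. The problem of finding the largest such sets goes back to Bose \cite{Bose} and is one of the packing problems of finite geometry; see \cite{Hirschfeld-Storme} for a survey. We write $\F_q$ for the field with $q$ elements and $\PG(d,q)$ for the projective space of dimension $d$ over it. All logarithms are to base $2$.

\begin{definition}[Cap of degree $t$]\label{def:cap}
Let $t\geq 2$ be an integer. A {\it cap of degree $t$} in $\PG(d,q)$ is a set of points that has at most $t$ points on each line. The largest size of such a set is denoted by $m_t(d,q)$.
\end{definition}

A cap of degree $t$ with $k$ points is also called a $(k,t)$-cap, or a $(k,t)$-arc when $d=2$. These objects appear in several guises.
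\begin{itemize}
\item The coordinate vectors of $n$ points that span $\PG(3,q)$ are the columns of a generator matrix of a projective code of length $n$ and dimension $4$. The points form a cap of degree $t$ if and only if the second generalized Hamming weight of the code is at least $n-t$ \cite{Wei,Tsfasman-Vladut}.
\item The complement of a cap of degree $t$ meets every line in at least $q+1-t$ points, so the largest caps correspond to the smallest multiple blocking sets with respect to lines.
\item The affine part of a cap of degree $t$ is a line-evasive set. Constructions of evasive sets \cite{Dvir-Lovett,Sudakov-Tomon} give the correct order of magnitude $q^{d-1}$ when $t$ is a large constant, but they do not determine the leading coefficient.
\end{itemize}

By considering the lines through one point of a cap, one obtains the bounds $m_t(2,q)\leq (t-1)(q+1)+1$ and
\begin{equation}\label{eq:upper}
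m_t(3,q)\leq (t-1)(q^2+q+1)+1.
\end{equation}
Denniston \cite{Denniston} showed that the planar bound is attained whenever $q$ is even and $t$ divides $q$. His arcs, and the more general ones of Mathon \cite{Mathon}, are built from conics with a common nucleus. For odd $q$ and $2\leq t<q$, the planar bound is never attained \cite{Ball-Blokhuis-Mazzocca}. Further results on the plane are collected in \cite{Ball-Hirschfeld}.

Much less is known in three dimensions. Bose \cite{Bose} and Qvist \cite{Qvist} proved that $m_2(3,q)=q^2+1$ for $q>2$, with elliptic quadrics as extremal examples, and Hill \cite{Hill} studied the case $t=3$. Equality in \eqref{eq:upper} would make every line meet the cap in $0$ or $t$ points. This is impossible for $2\leq t<q$ (see, for instance, \cite{Durante}), so Denniston's arcs have no exact analogue in $\PG(3,q)$. Since $\PG(3,q)$ can be partitioned into elliptic quadrics \cite{Ebert}, we have
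\begin{equation}\label{eq:lower}
m_t(3,q)\geq \lfloor t/2\rfloor (q^2+1)
\end{equation}
for $t\leq q+1$. A random set comes close to \eqref{eq:upper} when $t/\log q$ is large. For fixed $t$ and large $q$, however, we know of no earlier construction with more than $(t/2+o(1))q^2$ points.

The factor of two between \eqref{eq:upper} and \eqref{eq:lower} has a simple cause. A line meets an elliptic quadric in one point on average, but it may meet it in two, and one expects some line to be secant to every member of a bounded family of quadrics. This leaves the following question, whose analogue for the planar integer grid was answered by Grebennikov and Kwan \cite{Grebennikov-Kwan}.

\begin{problem}\label{prob:main}
Is \eqref{eq:upper} asymptotically sharp? That is, given $\varepsilon>0$, is there a $t_0$, independent of $q$, such that $m_t(3,q)\geq (1-\varepsilon) t q^2$ whenever $t_0\leq t\leq q+1$?
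\end{problem}

We answer this affirmatively for all even $q$, in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $q$ be a power of $2$, and let $t$ be an integer with $2\leq t\leq q+1$.
\begin{enumerate}[(i).]
\item We have $m_t(3,q)\geq \left(t-7\sqrt{t\log t}\right) q^2$.
\item If $\F_q$ has a proper subfield of order $r$ and $t\geq r+6\sqrt{r}$, then $m_t(3,q)\geq r q^2-r^2 q$.
\item If $N=\lfloor t/2\rfloor+\lfloor t/10\rfloor$, then $m_t(3,q)\geq N q^2-N^2 q$.
\end{enumerate}
\end{theorem}

The right side of \eqref{eq:upper} is at most $(t+1)q^2$ in this range of $t$. Part (i) therefore shows that
\[
m_t(3,q)=\left(t+O\left(\sqrt{t\log t}\right)\right) q^2
\]
for even $q$, with an absolute implied constant. The caps in parts (ii) and (iii) are explicit. Part (ii) removes the logarithm when a suitable subfield exists. Part (iii) shows that \eqref{eq:lower} has the wrong leading coefficient for every fixed $t\geq 10$ as $q$ grows through powers of $2$.

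Like Denniston and Mathon, we use quadrics with a common polar form and count points on lines with a trace criterion. In Denniston's construction the trace is an affine function of the parameter of the conic, and its constant term does not depend on the line. In three dimensions the trace is a quadratic function of four parameters, and what does not depend on the line is the sum of two of its quadratic coefficients.

The proof proceeds in four steps. Section \ref{sec:reduction} reduces the construction of caps to upper bounds on character sums of certain quadratic polynomials (called {\it line polynomials}). Section \ref{sec:normalized} establishes the relation between their coefficients and deduces a parity law for sets of six quadrics. Section \ref{sec:cancellation} uses the same relation to obtain cancellation in larger families. Section \ref{sec:caps} chooses the parameters and proves Theorem \ref{thm:main}.

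\section{A Reduction to a Character Sum Problem}\label{sec:reduction}

From now on $F$ is a field of order $q=2^m$, the map $\Tr\colon F\to\Ftwo$ is the absolute trace, and $\psi(c)=(-1)^{\Tr(c)}$. Each $c\in F$ has a unique square root $\sqrt{c}\in F$, and $\Tr(\sqrt{c})=\Tr(c)$. Points and lines of $\PG(3,q)$ are the subspaces of $F^4$ of dimensions $1$ and $2$. For $x,y\in F^4$, put
\[
Q(x)=x_1 x_4+x_2 x_3 \qquad\text{and}\qquad \beta(x,y)=x_1 y_4+x_4 y_1+x_2 y_3+x_3 y_2.
\]
Then $\beta$ is a nondegenerate alternating form. It is the polar form of $Q$, that is, $Q(x+y)=Q(x)+Q(y)+\beta(x,y)$.

\begin{definition}[Isotropic and hyperbolic lines]
A line is {\it isotropic} if $\beta$ vanishes identically on it, and is {\it hyperbolic} otherwise. For each hyperbolic line we fix a basis $x,y$ with $\beta(x,y)=1$, which we call its {\it chosen basis}.
\end{definition}

\begin{definition}[Quadric of a vector]
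For $u\in F^4$, let
\[
Q_u(x)=Q(x)+\beta(u,x)^2,
\]
and let $\cO_u$ be the set of points of $\PG(3,q)$ on which $Q_u$ vanishes. We say that $u$ is {\it elliptic} if $\Tr(Q(u))=1$.
\end{definition}

Squaring is additive, so every $Q_u$ is a quadratic form with polar form $\beta$. If $e_1,\ldots,e_4$ is the standard basis, then the Arf invariant \cite{Arf} of $Q_u$ is
\[
Q_u(e_1) Q_u(e_4)+Q_u(e_2) Q_u(e_3)=u_4^2 u_1^2+u_3^2 u_2^2=Q(u)^2.
\]
A quadratic form on $F^4$ with nondegenerate polar form defines an elliptic quadric exactly when its Arf invariant has trace $1$. Such a quadric has $q^2+1$ points, contains no line, and has at most $q+1$ points in each plane; see \cite[Chapter 5]{Hirschfeld-1998} and \cite[Chapters 15 and 16]{Hirschfeld-1985}. Thus $\cO_u$ has these three properties whenever $u$ is elliptic.

\begin{definition}[Line polynomial]\label{def:linepoly}
If $\ell$ is a hyperbolic line with chosen basis $x,y$, then the {\it line polynomial of $\ell$} is
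\[
P_\ell(u)=\left(\sqrt{Q(x)}+\beta(u,x)\right)\left(\sqrt{Q(y)}+\beta(u,y)\right),
\]
regarded as an element of $F[u_1,u_2,u_3,u_4]$.
\end{definition}

The value $P_\ell(u)$ acts as a discriminant for the intersection of $\ell$ with $\cO_u$. The trace criterion in the next proof is classical, and is the quadratic case of Berlekamp's discriminant in characteristic $2$ \cite{Berlekamp}.

\begin{lemma}\label{lem:section}
Let $u$ be an elliptic vector and let $\ell$ be a line.
\begin{enumerate}[(i).]
\item If $\ell$ is isotropic, then $\card{\cO_u\cap\ell}=1$.
\item If $\ell$ is hyperbolic, then $\card{\cO_u\cap\ell}=1+\psi(P_\ell(u))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,y$ be a basis of $\ell$, taken to be the chosen basis if $\ell$ is hyperbolic. With $a=Q_u(x)$ and $b=Q_u(y)$, we have
\[
Q_u(\xi x+\eta y)=a\xi^2+\beta(x,y)\xi\eta+b\eta^2.
\]
If $\ell$ is isotropic, this is the square of a linear form in $(\xi,\eta)$. The linear form is nonzero because $\cO_u$ contains no line, so it vanishes at exactly one point.

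Now let $\ell$ be hyperbolic, so that $\beta(x,y)=1$ and $a b=P_\ell(u)^2$. If $a=0$, then there are two zeros $(\xi:\eta)$, namely $(1:0)$ and $(b:1)$, and $\psi(P_\ell(u))=1$. If $a\neq 0$, then the zeros are the points $(\xi:1)$ with $(a\xi)^2+a\xi=a b$. The map $z\mapsto z^2+z$ is two-to-one from $F$ onto the kernel of $\Tr$. Hence the number of zeros is $1+\psi(a b)=1+\psi(P_\ell(u))$.
\end{proof}

\begin{definition}[Line sum]
If $U\subseteq F^4$ and $\ell$ is a hyperbolic line, then the {\it line sum of $U$ at $\ell$} is
\[
S_U(\ell)=\sum_{u\in U}\psi(P_\ell(u)).
\]
\end{definition}

\begin{proposition}\label{prop:union}
Let $U$ be a set of $N$ elliptic vectors, and let $E\geq 0$ satisfy $S_U(\ell)\leq E$ for every hyperbolic line $\ell$. Then $\bigcup_{u\in U}\cO_u$ has at most $N+E$ points on each line and has at least $N q^2-N^2 q$ points in all.
\end{proposition}
\begin{proof}
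By Lemma \ref{lem:section}, the sum $\sum_{u\in U}\card{\cO_u\cap\ell}$ equals $N$ if $\ell$ is isotropic and equals $N+S_U(\ell)$ if $\ell$ is hyperbolic. This proves the first claim.

If $u\neq v$, then $Q_u(x)+Q_v(x)=\beta(u+v,x)^2$, so $\cO_u\cap\cO_v$ lies in a plane and has at most $q+1$ points. The size of the union is therefore at least
\[
N(q^2+1)-\binom{N}{2}(q+1)\geq N q^2-N^2 q. \qedhere
\]
\end{proof}

The trivial estimate $E=N$ gives the same leading coefficient as \eqref{eq:lower}. Our task is to do better for all lines simultaneously, even when $N$ is fixed and $q$ is arbitrarily large. The next two sections prove the following result, whose three parts match those of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sums}
Let $F$ be a field of order $q=2^m$.
\begin{enumerate}[(i).]
\item If $j$ and $N$ are positive integers with $2j-1\leq m$ and $N\leq 2^j$, then there is a set $U$ of $N$ elliptic vectors with $S_U(\ell)\leq 3\sqrt{N}+\sqrt{23 j N}$ for every hyperbolic line $\ell$.
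\item If $F$ has a proper subfield of order $r$, then there is a set $U$ of $r$ elliptic vectors with $\card{S_U(\ell)}\leq 6\sqrt{r}$ for every hyperbolic line $\ell$.
\item There are $q/2$ pairwise disjoint sets $U$, each consisting of six elliptic vectors, with $S_U(\ell)\leq 4$ for every hyperbolic line $\ell$.
\end{enumerate}
\end{theorem}

\section{Normalized polynomials and a parity law}\label{sec:normalized}

We need only one property of line polynomials, and we isolate it here.

\begin{definition}[Normalized polynomial]
A polynomial in $F[u_1,u_2,u_3,u_4]$ is {\it normalized} if its total degree is at most $2$ and its coefficients of $u_1 u_4$ and $u_2 u_3$ add up to $1$.
\end{definition}

\begin{lemma}\label{lem:normalized}
Every line polynomial is normalized. Furthermore, if $P(u)$ is normalized, then so are $P(u)+Q(u)$ and $P(u+v)$ for every $v\in F^4$.
\end{lemma}
\begin{proof}
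The homogeneous part of degree $2$ of $P_\ell(u)$ is
\[
(x_4 u_1+x_3 u_2+x_2 u_3+x_1 u_4)(y_4 u_1+y_3 u_2+y_2 u_3+y_1 u_4).
\]
Its coefficient of $u_1 u_4$ is $x_4 y_1+x_1 y_4$, and its coefficient of $u_2 u_3$ is $x_3 y_2+x_2 y_3$. Their sum is $\beta(x,y)=1$. Adding $Q$ adds $1$ to both of these coefficients, which leaves their sum unchanged. Translation does not alter the homogeneous part of degree $2$.
\end{proof}

The simplest consequence concerns the set
\[
\Omega=\{(a_1,a_2,a_3,a_4)\in\Ftwo^4: a_1 a_4+a_2 a_3=1\},
\]
whose six elements are $1001$, $1101$, $1011$, $0110$, $1110$, and $0111$.

\begin{definition}[Sextuple]
If $\kappa\in F$ has $\Tr(\kappa)=1$, then the {\it sextuple for $\kappa$} is
\[
\Omega_\kappa=\{(\kappa a_1,\kappa a_2,a_3,a_4): (a_1,a_2,a_3,a_4)\in\Omega\}.
\]
\end{definition}

\begin{proposition}\label{prop:six}
The $q/2$ sextuples are pairwise disjoint and consist of elliptic vectors. For each sextuple $\Omega_\kappa$, every hyperbolic line $\ell$ is disjoint from an odd number of the six quadrics $\cO_u$ with $u\in\Omega_\kappa$. In particular, $S_{\Omega_\kappa}(\ell)\leq 4$.
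\end{proposition}
\begin{proof}
Every $u\in\Omega_\kappa$ has $Q(u)=\kappa$, which proves the first sentence.

From the list of the six elements of $\Omega$, we see that each coordinate $a_i$ equals $1$ four times. Each of the products $a_1 a_2$, $a_1 a_3$, $a_2 a_4$, and $a_3 a_4$ equals $1$ twice, and each of $a_1 a_4$ and $a_2 a_3$ equals $1$ three times. Hence each of the monomials $u_1 u_4$ and $u_2 u_3$ sums to $\kappa$ over $\Omega_\kappa$, and every other monomial of degree at most $2$ sums to $0$. Lemma \ref{lem:normalized} now gives
\[
\sum_{u\in\Omega_\kappa} P_\ell(u)=\kappa.
\]
On taking traces, we find that $\Tr(P_\ell(u))=1$ for an odd number of $u\in\Omega_\kappa$. By Lemma \ref{lem:section}, these are the $u$ for which $\cO_u$ misses $\ell$. There is at least one of them, so $S_{\Omega_\kappa}(\ell)\leq 5-1=4$.
\end{proof}

This proves part (iii) of Theorem \ref{thm:sums}. In the next section we pass from one parity relation to families in which every line sum is small.

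\section{Cancellation in Line Sums}\label{sec:cancellation}

In Subsection \ref{sub:subfield} we index the quadrics by a subfield and apply Weil's bound. Since $F$ may have no proper subfield other than $\Ftwo$, Subsection \ref{sub:box} works with a space of polynomials of small degree instead. Subsection \ref{sub:sample} then thins out the resulting family.

\subsection{Families indexed by a subfield}\label{sub:subfield}

Let $K$ be a proper subfield of $F$ of order $r$. Write $T\colon F\to K$ for the relative trace and $\Tr_K\colon K\to\Ftwo$ for the absolute trace of $K$. Then
\begin{equation}\label{eq:tower}
\Tr(c s)=\Tr_K(T(c) s) \qquad\text{for all $c\in F$ and $s\in K$.}
\end{equation}
Fix $\kappa\in F$ with $T(\kappa)\neq 0$.

\begin{lemma}\label{lem:shift}
There are $w,z\in F$ with $T(w)=T(z)=0$ and $\Tr(w z/\kappa)=1$.
\end{lemma}
\begin{proof}
Let $H$ be the kernel of $T$, which has order $q/r>1$. Its orthogonal complement under the nondegenerate pairing $(c,c')\mapsto\Tr(c c')$ has order $r$ and contains $K$ by \eqref{eq:tower}, so it equals $K$. If the lemma were false, then we would have $\kappa^{-1} H\subseteq K$. A nonzero element of $H$ would then have the form $\kappa s$ with $s\in K\setminus\{0\}$, which is impossible because $T(\kappa s)=T(\kappa) s\neq 0$.
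\end{proof}

\begin{proposition}\label{prop:subfield}
Let $w$ and $z$ be as in Lemma \ref{lem:shift}, and for $s\in K$ let
\[
u(s)=\left(w+\kappa s,\ \kappa s^2,\ s^3,\ z/\kappa+s^4\right).
\]
Then $U=\{u(s): s\in K\}$ is a set of $r$ elliptic vectors, and $\card{S_U(\ell)}\leq 6\sqrt{r}$ for every hyperbolic line $\ell$.
\end{proposition}
\begin{proof}
The vectors $u(s)$ have distinct first coordinates. The two terms $\kappa s^5$ in $Q(u(s))$ cancel, leaving
\[
Q(u(s))=w z/\kappa+w s^4+z s.
\]
This has trace $1$ by \eqref{eq:tower} and the choice of $w$ and $z$, so $u(s)$ is elliptic.

By Lemma \ref{lem:normalized}, there is a normalized polynomial $P$, namely a translate of $P_\ell$, such that
\[
P_\ell(u(s))=P(\kappa s,\kappa s^2,s^3,s^4).
\]
Expand the right side as a polynomial $\sum_{i=0}^8 c_i s^i$. The only monomials of degree at most $2$ that contribute to $s^5$ are $u_1 u_4$ and $u_2 u_3$, and both become $\kappa s^5$. Thus $c_5=\kappa$ for every $\ell$.

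For $s\in K$, equation \eqref{eq:tower} gives
\[
\Tr(P_\ell(u(s)))=\Tr_K\left(\sum_{i=0}^8 T(c_i) s^i\right).
\]
Since $\Tr_K(c s^{2i})=\Tr_K(\sqrt{c}\, s^i)$ for $c\in K$, we can absorb the terms of degrees $2$, $4$, and $8$ into the term of degree $1$, and the term of degree $6$ into the term of degree $3$. This yields a polynomial $h$ over $K$, of degree at most $7$ and with no term of degree $6$, such that $\Tr(P_\ell(u(s)))=\Tr_K(h(s))$ for all $s\in K$. Its coefficient of $s^5$ is $T(\kappa)\neq 0$, so its degree is $5$ or $7$.

Weil's bound \cite[Theorem 5.38]{Lidl-Niederreiter} states that
\[
\card{\sum_{s\in K}(-1)^{\Tr_K(h(s))}}\leq (\deg h-1)\sqrt{r}
\]
for every polynomial $h$ of odd degree over $K$. Hence $\card{S_U(\ell)}\leq 6\sqrt{r}$.
\end{proof}

This proves part (ii) of Theorem \ref{thm:sums}.

\subsection{Sums over a box}\label{sub:box}

In this subsection and the next, $j$ is a positive integer with $2j-1\leq m$, and $\theta$ is an element with $F=\Ftwo(\theta)$. The powers $1,\theta,\ldots,\theta^{2j-2}$ are linearly independent over $\Ftwo$. Let $A'$ be their $\Ftwo$-span, and let $A$ be the $\Ftwo$-span of $1,\theta,\ldots,\theta^{j-1}$. The product of any two elements of $A$ lies in $A'$.

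Every $\Ftwo$-linear functional on $F$ has the form $c\mapsto\Tr(\kappa c)$. We may therefore make a new choice of $\kappa\in F$ such that, for $0\leq i\leq 2j-2$, we have $\Tr(\kappa\theta^i)=1$ exactly when $i=j-1$. The matrix of the bilinear form $(a,a')\mapsto\Tr(\kappa a a')$ on $A$ then has ones on its antidiagonal and zeros elsewhere, so this form has rank $j$.

\begin{definition}[Box]
The {\it box} is the $\Ftwo$-subspace
\[
B=\{(\kappa a_1,\kappa a_2,a_3,a_4): a_1,a_2,a_3,a_4\in A\}
\]
of $F^4$. The set of elliptic vectors in $B$ is denoted by $B^-$.
\end{definition}

When $j=1$, the set $B^-$ is the sextuple $\Omega_\kappa$.

\begin{lemma}\label{lem:box}
If $P$ is normalized, then
\[
\card{\sum_{u\in B}\psi(P(u))}\leq 2^{-j/2}\card{B}.
\]
\end{lemma}
\begin{proof}
Let $c$ and $c+1$ be the coefficients of $u_1 u_4$ and $u_2 u_3$ in $P$. The bilinear forms $\Tr(c\kappa a a')$ and $\Tr((c+1)\kappa a a')$ on $A$ add up to a form of rank $j$, so one of them has rank at least $j/2$. Suppose that it is the first. In the other case, exchange the roles of $(a_1,a_4)$ and $(a_2,a_3)$ below.

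Fix $a_2$ and $a_3$. Since squaring is $\Ftwo$-linear, we can write
\[
\Tr(P(\kappa a_1,\kappa a_2,a_3,a_4))=\Tr(c\kappa a_1 a_4)+f(a_1)+g(a_4)+e,
\]
where $f$ and $g$ are $\Ftwo$-linear functionals on $A$ and $e\in\Ftwo$. For a given $a_1$, the character sum over $a_4$ vanishes unless the functional $a_4\mapsto\Tr(c\kappa a_1 a_4)$ equals $g$, and in that case it has absolute value $\card{A}$. By the rank assumption, this happens for at most $2^{-j/2}\card{A}$ values of $a_1$. So the sum over $(a_1,a_4)$ has absolute value at most $2^{-j/2}\card{A}^2$. Summing over $(a_2,a_3)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:elliptic}
We have $\card{B^-}\geq \frac{3}{8}\cdot 2^{4j}$, and $\card{S_{B^-}(\ell)}\leq 3\cdot 2^{-j/2}\card{B^-}$ for every hyperbolic line $\ell$.
\end{lemma}
\begin{proof}
The indicator function of $B^-$ on $B$ is $(1-\psi(Q(u)))/2$. The form $\Tr(\kappa a a')$ is nondegenerate on $A$, so
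\[
\sum_{u\in B}\psi(Q(u))=\left(\sum_{a,a'\in A}\psi(\kappa a a')\right)^2=2^{2j}.
\]
Therefore $\card{B^-}=(2^{4j}-2^{2j})/2\geq\frac{3}{8}\card{B}$. We also have
\[
S_{B^-}(\ell)=\frac{1}{2}\sum_{u\in B}\psi(P_\ell(u))-\frac{1}{2}\sum_{u\in B}\psi(P_\ell(u)+Q(u)).
\]
Both $P_\ell$ and $P_\ell+Q$ are normalized by Lemma \ref{lem:normalized}. Lemma \ref{lem:box} then gives $\card{S_{B^-}(\ell)}\leq 2^{-j/2}\card{B}\leq\frac{8}{3}\cdot 2^{-j/2}\card{B^-}$.
\end{proof}

\subsection{Subfamilies of a box}\label{sub:sample}

The number of lines grows with $q$, but the number of sign patterns that they produce on the box does not. This is what allows us to sample from $B^-$.

\begin{lemma}\label{lem:patterns}
As $\ell$ runs through the hyperbolic lines, there are fewer than $2^{16j}$ distinct functions $u\mapsto\psi(P_\ell(u))$ on $B$.
\end{lemma}
\begin{proof}
For any polynomial $P$ of degree at most $2$, we can write
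\[
\Tr(P(\kappa a_1,\kappa a_2,a_3,a_4))=e+\sum_{i=1}^4 f_i(a_i)+\sum_{1\leq i<k\leq 4} g_{i,k}(a_i a_k),
\]
where $e\in\Ftwo$, each $f_i$ is an $\Ftwo$-linear functional on $A$, and each $g_{i,k}$ is an $\Ftwo$-linear functional on $A'$. Here $f_i$ accounts for both of the monomials $u_i$ and $u_i^2$. The number of possibilities is at most $2^{1+4j+6(2j-1)}=2^{16j-5}$.
\end{proof}

\begin{proposition}\label{prop:sample}
If $1\leq N\leq 2^j$, then $B^-$ has a subset $U$ of size $N$ such that $S_U(\ell)\leq 3\sqrt{N}+\sqrt{23 j N}$ for every hyperbolic line $\ell$.
\end{proposition}
\begin{proof}
We use Hoeffding's inequality for sampling without replacement \cite[Theorems 2 and 4]{Hoeffding}. If $N$ terms are drawn from a finite list of numbers in $[-1,1]$ with mean $\mu$, and $\lambda>0$, then their sum exceeds $N\mu+\lambda$ with probability at most $\exp(-\lambda^2/(2N))$.

Lemma \ref{lem:elliptic} shows that $\card{B^-}\geq N$, so we may choose $U$ uniformly among the subsets of $B^-$ of size $N$. For a given $\ell$, the same lemma shows that the mean $\mu$ of $\psi(P_\ell(u))$ over $B^-$ satisfies $N\mu\leq 3N\cdot 2^{-j/2}\leq 3\sqrt{N}$. With $\lambda=\sqrt{23 j N}$, the claimed inequality therefore fails for this $\ell$ with probability at most $\exp(-23j/2)<2^{-16j}$. The event of failure depends only on the function $u\mapsto\psi(P_\ell(u))$ on $B$. By Lemma \ref{lem:patterns} there are fewer than $2^{16j}$ such events, so some $U$ avoids all of them.
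\end{proof}

This proves part (i) of Theorem \ref{thm:sums}, and so that theorem is established.

\section{Construction of the caps}\label{sec:caps}

We now prove Theorem \ref{thm:main}. Part (i) is split between Subsection \ref{sub:small}, where $2t^2\leq q$, and Subsection \ref{sub:large}, where $2t^2>q$. In both we write
\[
R=\sqrt{t\log t}.
\]
We may assume that $t>7R$, since otherwise part (i) is trivial. Then $t/\log t>49$, which forces $t>256$, and so $\log t>8$ and $R>45$.

\subsection{Caps of small degree}\label{sub:small}

\begin{lemma}\label{lem:small}
If $t>7R$ and $2t^2\leq q$, then $m_t(3,q)\geq (t-7R)q^2$.
\end{lemma}
\begin{proof}
Let $j=\lceil\log t\rceil$ and $N=\lfloor t-\frac{13}{2}R\rfloor$. Then $1\leq N\leq t\leq 2^j$ and $2j-1<2\log t+1\leq m$. Part (i) of Theorem \ref{thm:sums} supplies $N$ elliptic vectors whose line sums are at most $E=3\sqrt{N}+\sqrt{23 j N}$. Since $\log t>8$, we have $j\leq\frac{9}{8}\log t$, and hence
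\[
E\leq\left(\frac{3}{\sqrt{8}}+\sqrt{\frac{23\cdot 9}{8}}\right)R<\frac{13}{2}R.
\]
So $N+E\leq t$, and Proposition \ref{prop:union} produces a cap of degree $t$. Because $N^2\leq q/2$, its size is at least
\[
N q^2-N^2 q\geq\left(N-\frac{1}{2}\right)q^2\geq\left(t-\frac{13}{2}R-\frac{3}{2}\right)q^2\geq (t-7R)q^2. \qedhere
\]
\end{proof}

\subsection{Caps of large degree}\label{sub:large}

In the remaining range $\log q$ is comparable with $\log t$, and a routine random choice suffices.

\begin{lemma}\label{lem:large}
If $7R<t\leq q+1$ and $2t^2>q$, then $m_t(3,q)\geq (t-6R)q^2$.
\end{lemma}
\begin{proof}
Let $\mu=t-6R$, so that $1<\mu<q+1$. Select each point of $\PG(3,q)$ independently with probability $\mu/(q+1)$. The expected number of selected points is $\mu(q^2+1)$, and the number $Y$ of them on a given line is binomial with mean $\mu$.

The Chernoff bound \cite[Theorem 2.1]{Janson-Luczak-Rucinski} states that, for $\lambda\geq 0$, the probability that $Y\geq\mu+\lambda$ is at most $\exp(-\lambda^2/(2\mu+2\lambda/3))$. With $\lambda=6R$, it shows that $Y>t$ with probability at most
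\[
\exp\left(-\frac{36R^2}{2t}\right)=\exp(-18\log t)<t^{-25}.
\]

Discard all selected points that lie on a line with more than $t$ selected points. What remains is a cap of degree $t$. The number of incident point-line pairs in $\PG(3,q)$ is
\[
(q+1)(q^2+1)(q^2+q+1)\leq 4q^5<128\, t^{10},
\]
so the expected number of discarded points is less than $128\, t^{-15}<1$. The expected size of the cap therefore exceeds $\mu(q^2+1)-1>\mu q^2$.
\end{proof}

\subsection{Conclusion}

Lemmata \ref{lem:small} and \ref{lem:large} together prove part (i) of Theorem \ref{thm:main}. Part (ii) follows from part (ii) of Theorem \ref{thm:sums} and Proposition \ref{prop:union}, with $N=r$ and $E=6\sqrt{r}$.

For part (iii), let $a=\lfloor t/10\rfloor$ and $b=\lfloor t/2\rfloor-5a$, so that $0\leq b\leq 4$ and $N=6a+b$. We have $a+1\leq q/2$, because $a=0$ if $q\leq 8$ and $a\leq (q+1)/10$ in general. Let $U$ consist of $a$ of the sextuples from part (iii) of Theorem \ref{thm:sums}, together with $b$ vectors from one further sextuple. Then $U$ has $N$ elements and its line sums are at most $E=4a+b$. Since $N+E=2\lfloor t/2\rfloor\leq t$, Proposition \ref{prop:union} gives part (iii). This completes the proof of Theorem \ref{thm:main} and settles Problem \ref{prob:main} for even $q$.

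The argument does not determine the true order of the error term, since \eqref{eq:upper} allows the coefficient of $q^2$ to be as large as $t-1$. It also relies on the fact that many elliptic quadrics share one polar form, which is special to characteristic $2$, so it leaves Problem \ref{prob:main} open for odd $q$.

\end{document}
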